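# Local equivalence of restricted trace and canonical random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the fixed and bounded trace ensembles of Hermitian matrices with the canonical ensemble, for an arbitrary confining polynomial potential. We prove that the laws of the eigenvalues in an interval agree at large $n$, in total variation, if and only if the interval holds a vanishing fraction of the spectrum. Nothing is assumed about the number of cuts or about criticality. The sine and Tracy–Widom laws therefore pass to the restricted trace ensembles, and so do double scaling limits at critical points of the support. We also compute the macroscopic fluctuations in regular multi-cut phases, and the Painlevé II limit at the transition of the quartic model.

## 1 Introduction

Random matrices are useful models of complex spectra because their local statistics depend very little on the probability density. For Hermitian $n\times n$ matrices this is well understood when the density has the canonical form
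$$\mathcal P(M)\propto e^{-nK\,\mathrm{Tr}V(M)},\tag{1.1}$$
where orthogonal polynomials are available [6]. They are not available for the **generalized restricted trace ensembles**
$$\mathcal P_\delta(M)\propto\delta\Big(E-\tfrac1n\mathrm{Tr}V(M)\Big),\qquad \mathcal P_\theta(M)\propto\theta\Big(E-\tfrac1n\mathrm{Tr}V(M)\Big).\tag{1.2}$$
Here $V$ is a polynomial of even degree $d\ge2$ with positive leading coefficient, and $E>\min V$. We write $\phi$ for either $\delta$ or $\theta$, and $\langle\cdot\rangle$, $\langle\cdot\rangle_\phi$ for the averages in (1.1), (1.2).

The case $V=x^2$ goes back to Rosenzweig and Bronk. Akemann, Cicuta, Molinari and Vernizzi [1] introduced general $V$. By a saddle point argument they found that all three ensembles have the same limiting density, namely the equilibrium measure $\mu$ of the potential $KV$, provided that
$$\int V\,d\mu=E.\tag{1.3}$$
The smoothed two-point functions were then found to differ [2,3]. For monomial $V$, Akemann and Vernizzi [3] derived the sine law at the origin, and they conjectured that it holds for general potentials. For $V=x^2$, rigorous local limits were obtained by Götze and Gordin [4] and by Liu and Zhou [5]. These local results use the homogeneity of $V$, and we know of none for other polynomials.

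We prove the conjecture in a stronger form. For a Borel set $B\subset\mathbb R$, let $d_B$ be the total variation distance between two ensembles seen through $B$:
$$d_B(\mathcal P_\phi,\mathcal P)=\sup_O|\langle O\rangle_\phi-\langle O\rangle| .$$
The supremum runs over measurable observables with $|O|\le1$ that depend only on the number and positions of the eigenvalues in $B$.

**Theorem 1.** *Fix $V$ and $E$, and let $K>0$ be the unique solution of (1.3). For any sequence of intervals $I_n$, bounded or not,*
$$d_{I_n}(\mathcal P_\phi,\mathcal P)\to0\quad\Longleftrightarrow\quad\mu(I_n)\to0 .$$

To cover double scaling limits we let $V,K,E$, and hence $\mu$, depend on $n$. We call such a sequence *matched* if $V\to V_\infty$ with the same degree $d$, if $K\to K_\infty>0$, and if (1.3) holds up to $O(1/n)$. Let $\mu_\infty$ be the equilibrium measure of $K_\infty V_\infty$. Let $\psi_j=p_je^{-nKV/2}$, where the $p_j$ are the orthonormal polynomials of the weight $e^{-nKV}$, and set
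$$\varepsilon_n(B)=\int_B(\psi_{n-1}^2+\psi_n^2)\,dx .$$

**Theorem 2.** *Take a matched sequence and an open interval $J$ with $\mu_\infty(J)>0$. The following hold for large $n$.*

*(a) For every $k$, uniformly over Borel sets $B\subset\mathbb R\setminus J$,*
$$d_B(\mathcal P_\delta,\mathcal P)\le C\varepsilon_n(B)+C_kn^{-k},\qquad d_B(\mathcal P_\delta,\mathcal P_\theta)\le C/n .$$

*(b) If $B_n$ shrinks to any point of the support of $\mu_\infty$, then $\varepsilon_n(B_n)\to0$.*

*(c) For every polynomial $f$, all moments of $\mathrm{Tr}f(M)-n\int f\,d\mu$ under $\mathcal P_\phi$ stay bounded.*

Part (c) proves the equivalence of densities found in [1], with error $O(1/n)$. It also gives the $O(n^{-2})$ size of the connected two-point function, which was assumed there.

In sect. 2 we derive exact relations at finite $n$. The main one is a decoupling inequality, which takes the place of homogeneity. In sect. 3 we prove both theorems. In sect. 4 we deduce the universal laws, treat multi-cut fluctuations and work out the quartic transition.

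Several tools are borrowed. Reducing equivalence of ensembles to a local limit theorem is classical, and the $o(n)$ threshold parallels that of Diaconis and Freedman for the coordinates of a sphere [7]. Our integrations by parts follow Johansson [8] and Bekerman, Leblé and Serfaty [9]. Their use for densities of linear statistics appears, in the regular one-cut case, in [10]. The concentration bound is of the type given by Breuer and Duits [11], and the discretization of $\mu$ follows Totik [12]. Our argument uses the determinantal structure of (1.1), so it does not cover real symmetric or quaternionic matrices.

## 2 Exact relations at finite $n$

Put $W=KV$ and $X=\mathrm{Tr}V(M)-nE$. The canonical density of the eigenvalues is $\mathcal P\propto\Delta^2e^{-nKX}$, where $\Delta$ is the Vandermonde determinant. For a function $F$ of the eigenvalues define
$$m_F(u)=\langle F\,\delta(X-u)\rangle=\int_{X=u}F\,\mathcal P\,\frac{da}{|\nabla X|},\tag{2.1}$$
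with $da$ the surface element.

The level sets of $X$ are compact. The gradient $\nabla X$ has finitely many zeros, each of order at most $d-1$. At such a zero the eigenvalues take at most $d-1$ values, so $\Delta^2$ vanishes to order at least $2(n-d+1)$. For large $n$ these points therefore cause no singularity, either in (2.1) or when we apply the divergence theorem below. By definition,
$$\langle F\rangle_\delta=\frac{m_F(0)}{m_1(0)},\qquad \langle F\rangle_\theta=\frac{\int_{-\infty}^0m_F(u)e^{nKu}du}{\int_{-\infty}^0m_1(u)e^{nKu}du}.\tag{2.2}$$

The canonical eigenvalues are the positions of free fermions in the Slater state $\Omega=\psi_0\wedge\dots\wedge\psi_{n-1}$, so $\langle F\rangle=(\Omega,F\Omega)$. The projection $\Pi$ on the occupied states has the Christoffel–Darboux kernel
$$\Pi(x,y)=a_n\frac{\psi_n(x)\psi_{n-1}(y)-\psi_{n-1}(x)\psi_n(y)}{x-y},\qquad a_n=(\psi_n,x\psi_{n-1}).\tag{2.3}$$
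We write $\Pi^\perp=1-\Pi$, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

Let $T_f=\mathrm{Tr}f-\langle\mathrm{Tr}f\rangle$, with $f$ real, bounded and Lipschitz. By (2.3),
$$\langle T_f^2\rangle=\|\Pi^\perp f\Pi\|_2^2=\tfrac12\|[f,\Pi]\|_2^2\le a_n^2\|f'\|_\infty^2 .$$
The second derivative of $\log\langle e^{sT_f}\rangle$ is the same variance, computed with the projection $\tilde\Pi$ on $e^{sf/2}\mathrm{Ran}\,\Pi$. Since $\tilde\Pi^\perp f\tilde\Pi=\tilde\Pi^\perp e^{sf/2}(\Pi^\perp f\Pi)e^{-sf/2}\tilde\Pi$, we obtain
$$\log\langle e^{sT_f}\rangle\le\tfrac12s^2a_n^2\|f'\|^2_\infty\,e^{2|s|\|f\|_\infty}.\tag{2.4}$$

We now decouple $X$ from the eigenvalues in $B$. For real $t$ set
$$\Pi_t=e^{itV}\Pi e^{-itV},\qquad\sigma=\|\Pi^\perp\Pi_t\|_2^2,\qquad Z=\Pi^\perp\Pi_t\Pi .$$
Consider all ways of writing $Z$ as a sum or integral of operators $|u\rangle\langle v|$ with $u\perp\mathrm{Ran}\,\Pi$ and $v\in\mathrm{Ran}\,\Pi$. Let $\|Z\|_B$ be the infimum of the corresponding sum or integral of $\|1_Bu\|\,\|1_Bv\|$, and put
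$$\eta=4\|Z\|_B+4\|1_B(\Pi_t-\Pi)\|_2^2 .$$

**Proposition.** *If $|O|\le1$ and $O$ depends only on the eigenvalues in $B$, then*
$$\big|\langle Oe^{itX}\rangle-\langle O\rangle\langle e^{itX}\rangle\big|\le2\eta\,e^{\eta-\sigma/2}.\tag{2.5}$$

*Proof.* We work in fermionic Fock space, where $O$ acts by multiplication. It is extended by zero to configurations with more than $n$ points in $B$. Let $a^\#(f)$ denote a creation or annihilation operator.

Call an operator of definite parity *local* if its graded commutator with $a^\#(f)$ vanishes whenever $f=0$ on $B$. Then $O$ is local. If $A$ is local, its graded commutator with any $a^\#(f)$ equals that with $a^\#(1_Bf)$. This commutator is again local and has norm at most $2\|1_Bf\|\|A\|$. If moreover $a^\#(f)\Omega=0$, then $a^\#(f)A\Omega$ equals this commutator applied to $\Omega$.

For $u\perp\mathrm{Ran}\,\Pi$ and $v\in\mathrm{Ran}\,\Pi$, both $a(u)$ and $a^*(v)$ annihilate $\Omega$. The operators $b(u,v)=a^*(u)a(v)$ commute with each other and have square zero. Taking adjoints and applying the previous step $2r$ times gives
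$$\Big|\Big(\Omega,\,O\prod_{k=1}^rb(u_k,v_k)\,\Omega\Big)\Big|\le\prod_{k=1}^r4\|1_Bu_k\|\,\|1_Bv_k\|.\tag{2.6}$$

The singular value decomposition gives orthonormal bases $v_k$ of $\mathrm{Ran}\,\Pi$ and $c_kv_k+s_ku_k$ of $\mathrm{Ran}\,\Pi_t$. Here $c_k,s_k\ge0$, $c_k^2+s_k^2=1$, and the $u_k\perp\mathrm{Ran}\,\Pi$ are orthonormal. Thus $\sigma=\sum s_k^2$ and $Z=\sum s_kc_k|u_k\rangle\langle v_k|$.

With $b_k=b(u_k,v_k)$ we have $c_k+s_kb_k=(1+s_kc_kb_k)(c_k+s_k^3b_k)$. Hence, up to a phase,
$$e^{itX}\Omega=\prod_k(c_k+s_kb_k)\,\Omega=e^{\hat Z}\prod_k(c_k+s_k^3b_k)\,\Omega,$$
where $\hat Z$ is the second quantization of $Z$.

Insert this in $(\Omega,Oe^{itX}\Omega)$ and expand, using any of the allowed decompositions of $Z$. The term without $b$'s is $\langle O\rangle\langle e^{itX}\rangle$. By (2.6) the other terms add up to at most
$$e^{\eta_0}\prod_k(c_k+\eta_k)-\prod_kc_k,\qquad\eta_0=4\|Z\|_B,\quad\eta_k=4s_k^3\|1_Bu_k\|\|1_Bv_k\|.\tag{2.7}$$
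By Cauchy–Schwarz,
$$\sum_{k\ge1}\eta_k\le4\|1_B\Pi^\perp\Pi_t\|_2\|1_B\Pi\Pi_t^\perp\|_2\le4\|1_B(\Pi_t-\Pi)\|_2^2 ,$$
so $\sum_{k\ge0}\eta_k\le\eta$. Multiply all $\eta_k$, $k\ge0$, in (2.7) by a parameter in $[0,1]$ and differentiate in it. Since $c_k+x\le e^{x-s_k^2/2}$, the derivative is at most $\eta e^{\eta+(1-\sigma)/2}$. This proves (2.5). ∎

## 3 General potentials at large $n$

We fix a matched sequence. The constants $C,c>0$ do not depend on $n$ or $B$.

We use the following standard facts [13,14]. The measure $\mu$ is the unique minimizer of $\int W d\mu-\iint\log|x-y|\,d\mu\,d\mu$, and it depends continuously on $W$. With $G(z)=\int d\mu(y)/(z-y)$, the function $R=(W'-2G)^2$ is a real polynomial of degree $2d-2$. The density of $\mu$ is
$$\rho=\frac1{2\pi}\sqrt{\max(-R,0)} .$$
Its support $S$ is a union of at most $d-1$ intervals $S_i=[\alpha_i,\beta_i]$. For a suitable constant $\ell$,
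$$\Phi(x)=W(x)-2\int\log|x-y|\,d\mu(y)-\ell\ \ge0,\tag{3.1}$$
with equality on $S$. Uniformly along our sequence, $\rho$ is bounded, $S\subset[-L,L]$, and $\Phi(x)\ge c|x|^d$ for $|x|\ge L$.

Equation (1.3) has exactly one solution $K$. Indeed, $KV'=2\,\mathrm{Re}\,G$ on $S$, so different values of $K$ have different minimizers. Comparing their energies shows that $\int Vd\mu$ is strictly decreasing in $K$. It tends to $\infty$ as $K\to0$, because $K\int xV'd\mu=1$. It tends to $\min V$ as $K\to\infty$, by comparison with the uniform measure on a short interval around a minimum.

### 3.1 Traces fluctuate by $O(1)$

For fixed $W$, estimates of the following kind are contained in [6]. We derive them directly, because we need them uniformly across phase transitions.

Let $\vartheta_i$ be the fractional part of $n\mu(S_i)$, and set
$$Q(z)=\prod_i(z-\alpha_i)^{-\vartheta_i}\exp\Big(n\int_{S_i}\log(z-y)\,d\mu(y)\Big).$$
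This function is single valued and nonzero off $S$. At infinity $Q\sim z^{n'}$, with $n-d<n'\le n$.

Let $p$ be a polynomial of degree at most $n+k$, with $k$ fixed, and put $\|p\|^2=\int|p|^2e^{-nW}$. By (3.1), the boundary values of $p/Q$ have $L^2(S)$ norm at most $Ce^{n\ell/2}\|p\|$.

Now $p/Q$ is the Cauchy transform of its jump plus a polynomial of degree at most $k+d$. The Cauchy transform is bounded on $L^2$, so this polynomial obeys the same $L^2(S)$ bound. Since $S$ contains an interval of length $c$, so do its coefficients. Therefore
$$|p(z)/Q(z)|\le Ce^{n\ell/2}\|p\|\Big((1+|z|)^{k+d}+\frac1{\mathrm{dist}(z,S)}\Big).\tag{3.2}$$
Maximizing over $p$ gives, for real $x\notin S$,
$$\sum_{j\le n+k}\psi_j(x)^2\le C\Big(1+|x|+\frac1{\mathrm{dist}(x,S)}\Big)^{C}e^{-n\Phi(x)}.\tag{3.3}$$
So these $\psi_j$ are exponentially small outside $[-2L,2L]$, and their recurrence coefficients are bounded.

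We also have $\Pi(x,x)\le n^C$ for all $x$. To see this, average the subharmonic function $\log|p|$ over the circle of radius $n^{-2}$ about $x$ and use (3.2). On this circle $n\int\log|z-y|\,d\mu$ exceeds its value at $x$ by at most $C$, because $\rho$ is bounded.

Next we show that, for every polynomial $f$,
$$\langle\mathrm{Tr}f\rangle=n\int f\,d\mu+O(1).\tag{3.4}$$
Since $R$ has bounded degree, $\mu(I)$ is comparable with $|I|\sup_I|R|^{1/2}$ for intervals $I\subset S_i$. Hence, for intervals $I\subset I'\subset S_i$,
$$c\,(|I|/|I'|)^d\le\mu(I)/\mu(I')\le C\,|I|/|I'|.\tag{3.5}$$

Cut each $S_i$ into consecutive cells of mass $1/n$, with possibly one lighter cell at the end. Let $q$ be the monic polynomial with one zero at the centre of mass $y_I$ of each cell $I$. Its degree $j$ lies in $[n,n+d]$. With $r_I=|I|+\mathrm{dist}(x,I)$ we have
$$n\int_I\log\frac{|x-y_I|}{|x-y|}\,d\mu(y)\le C\,(|I|/r_I)^2 .$$
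This follows from Taylor's formula if $\mathrm{dist}(x,I)>|I|$, and otherwise from the bound $\rho\le C\mu(I)/|I|$ on $I$.

The sum of $(|I|/r_I)^2$ over the cells of $S_i$ is bounded. It suffices to check this for $x\in S_i$. Number the full cells on one side of $x$ as $I_1,I_2,\dots$, moving away from $x$. By (3.5), $|I_l|/r_{I_l}\le Cl^{-1/d}$, and $r_{I_{l'}}\le Cr_{I_l}$ for $l'\le2l$. The cells with index in $(l,2l]$ thus contribute at most $Cl^{-1/d}$, which is summable over dyadic $l$.

It follows that $q^2e^{-nW}\le C(1+|x|)^{2d}e^{-n\ell-n\Phi}$, where the power of $1+|x|$ accounts for the lighter cells. Hence $\|q\|^2\le Ce^{-n\ell}$. The monic orthogonal polynomial $q_j$ has minimal norm, so it obeys the same bound.

By (3.2), $z^{n'-j}q_j/Q$ is bounded on $|z|=2L$. It is analytic outside this circle and equals $1$ at infinity. Each Laurent coefficient of its logarithm is therefore $O(1)$. In terms of the zeros $x_l$ of $q_j$, this says
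$$\sum_lx_l^r=n\int y^rd\mu+O(1)\qquad\text{for each fixed } r .$$
The left side is the trace of the $r$-th power of the $j\times j$ truncated Jacobi matrix. It differs from $\langle\mathrm{Tr}M^r\rangle=\sum_{l<n}(\psi_l,x^r\psi_l)$ by a bounded number of products of recurrence coefficients. This proves (3.4). In particular $\Pi(x,x)\,dx/n\to\mu_\infty$.

By (2.4),
$$\langle|T_f|^r\rangle^{1/r}\le C_r(\|f\|_\infty+\|f'\|_\infty).\tag{3.6}$$
A polynomial $f$ may be cut off outside $[-2L,2L]$ by (3.3), so its $T_f$ also has bounded moments. By (3.4) and the matching condition, the same holds for $X$.

### 3.2 The density of $X$

For a smooth real function $\xi$ let $D=\frac1n\sum_i\xi(\lambda_i)\partial_i$. Integration by parts gives
$$\langle DF\rangle=\langle YF\rangle,\qquad Y=\sum_i(\xi W')(\lambda_i)-\frac1n\sum_{i,j}\frac{\xi(\lambda_i)-\xi(\lambda_j)}{\lambda_i-\lambda_j},\tag{3.7}$$
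where the diagonal terms are $\xi'(\lambda_i)$.

Call $\xi$ *admissible* if $\xi$ and its derivatives are $O(|x|^{-d})$ at infinity and the Fourier transform of $\xi'$ decreases rapidly. For such $\xi$ we have, in every $L^r$ norm with $r<\infty$,
$$Y=T_{f_\xi}+o(1),\qquad f_\xi(x)=\xi(x)W_\infty'(x)-2\int\frac{\xi(x)-\xi(y)}{x-y}\,d\mu_\infty(y).\tag{3.8}$$
To prove this, write the difference quotient as $\int_0^1\xi'(sx+(1-s)y)\,ds$. It is then a superposition of products $e^{iax}e^{iby}$, with a weight that has all moments. Split each $\mathrm{Tr}\,e^{iaM}$ into its mean and its fluctuation. By (3.6), the part of $Y$ quadratic in the fluctuations is $O(1/n)$. The linear part is $T_{f_\xi}+o(1)$ by dominated convergence. The constant part is then $o(1)$, because $\langle Y\rangle=0$.

Fix $\xi\in C_c^\infty(J)$ with $\int\xi V_\infty'\,d\mu_\infty=1$, and put $\Gamma=DX=\frac1n\mathrm{Tr}(\xi V')$. By (2.4), the event $\Gamma\le1/2$ has probability at most $Ce^{-cn}$. Let $\chi\in[0,1]$ be a smooth function of $\Gamma$, equal to $1$ for $\Gamma\ge1/2$ and to $0$ for $\Gamma\le1/4$.

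Consider $F=OF_0$, where $O$ is bounded and depends only on the eigenvalues outside $J$. The factor $F_0$ is $1$, $e^{isT_f}$ or a power of $T_f$, with $f$ a fixed real polynomial or $C_c^\infty$ function. The flow of $D$ leaves $O$ invariant. So for smooth $H$ supported in $\{\Gamma\ge1/4\}$,
$$it\,\langle OHe^{itX}\rangle=\big\langle O\,e^{itX}\,(Y-D)(H/\Gamma)\big\rangle .$$
For $l\ge1$ the quantities $D^l\Gamma$, $D^lY$ and $D^lT_f$ are uniformly bounded, and $Y$, $T_f$ have bounded moments. Iterating, we get
$$|\langle F\chi e^{itX}\rangle|\le C_k\langle|O|^2\rangle^{1/2}(1+|t|)^{-k}.\tag{3.9}$$

On the support of $\chi$ the flow is transversal to the level sets of $X$. In local coordinates given by $X$ and the orbit, $O$ does not depend on $X$, so $m_{F\chi}$ is continuous. It therefore equals the inverse Fourier transform of $\langle F\chi e^{itX}\rangle$ at every point. By (3.9), its supremum and its Lipschitz constant are at most $C\langle|O|^2\rangle^{1/2}$.

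The remaining part of $m_F$ is negligible:
$$\sup_u|m_{F(1-\chi)}(u)|\le Ce^{-cn}\sup|O|.\tag{3.10}$$
To see this, let $D_0,Y_0,\Gamma_0$ correspond to $\xi=V'$, and take $H=(1+|F_0|^2)(1-\chi)$. The divergence theorem gives
$$m_H(u)=\big\langle\theta(u-X)\,(D_0-Y_0)(H/\Gamma_0)\big\rangle .$$
The integrand vanishes unless $\Gamma\le1/2$. It is at most $1+\Gamma_0^{-2}$ times a fixed polynomial in $n$ and $\mathrm{Tr}M^2$.

If $\Gamma_0\le r\le1$, half of the eigenvalues lie in the set $\{V'^2\le2r\}$, whose length is at most $Cr^{1/(2d)}$. By Hadamard's inequality for the correlation functions, this has probability at most $(n^Cr^{1/(2d)})^l$ for each fixed $l$. So each negative moment of $\Gamma_0$ is polynomially bounded in $n$. Hölder's inequality now gives (3.10).

We still need a lower bound on $m_1(0)$. Take any admissible $\xi$ with $\gamma=\int\xi V_\infty'\,d\mu_\infty\neq0$. Put $T=T_{f_\xi}$ and $\kappa=\int\xi f_\xi'\,d\mu_\infty$. Every subsequence has a further subsequence along which $(T,X)$ converges in law. Let $\Psi(s,t)$ be the limiting characteristic function.

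Apply (3.7) to $e^{isT+itX}$. Since $DT\to\kappa$ and $DX\to\gamma$ in mean, (3.8) yields $\partial_s\Psi=-(\kappa s+\gamma t)\Psi$. Hence
$$\Psi(s,t)=\Psi(0,t)\,e^{-\kappa s^2/2-\gamma st}.\tag{3.11}$$
The bound $|\Psi|\le1$ forces $\kappa>0$. Taking $s=-\gamma t/\kappa$, we find
$$\Psi(0,t)=\Psi(-\gamma t/\kappa,t)\,e^{-\gamma^2t^2/(2\kappa)} .$$
So the limit law of $X$ is a convolution with a nondegenerate Gaussian. Its density $m(u)$ is positive on $\mathbb R$ and extends to an entire function. By (3.9) and (3.10), $m_1(0)\to m(0)$ along the subsequence. Therefore, for all large $n$,
$$m_1(0)\ge c.\tag{3.12}$$

Equations (2.2), (3.4), (3.9), (3.10) and (3.12) prove Theorem 2(c). They also give
$$\langle|O|\rangle_\phi\le C\langle|O|^2\rangle^{1/2}+Ce^{-cn}\sup|O|.\tag{3.13}$$
The normalized weight $nKe^{nKu}$ in (2.2) has mean $-1/(nK)$. The Lipschitz bound thus gives
$$\langle F\rangle_\theta=\langle F\rangle_\delta+O(1/n),\tag{3.14}$$
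uniformly in $|O|\le1$. This contains the second inequality of Theorem 2(a).

### 3.3 Comparison with the canonical ensemble

To use (2.5) we bound $\eta$ from above and $\sigma$ from below. Put $\varepsilon=\varepsilon_n(B)+e^{-cn}$.

For $g=x^le^{isV}$ with $l<d$, equations (2.3) and (3.3) give
$$\|1_B[g,\Pi]\|_2\le C(1+|s|)\sqrt\varepsilon .$$
The case $l=0$ bounds $\|1_B(\Pi_t-\Pi)\|_2$. For $j=n-1,n$ we have $\Pi g\psi_j=g\Pi\psi_j-[g,\Pi]\psi_j$, and $\Pi\psi_j$ is $\psi_j$ or $0$. So $\|1_B\Pi g\psi_j\|$ and $\|1_B\Pi^\perp g\psi_j\|$ are also at most $C(1+|s|)\sqrt\varepsilon$. Now
$$Z=i\int_0^t\Pi^\perp e^{isV}[V,\Pi]e^{-isV}\Pi\,ds .$$
By (2.3), $[V,\Pi]$ is a combination, with bounded coefficients, of the operators $|x^l\psi_j\rangle\langle x^{l'}\psi_{j'}|$ with $l,l'<d$ and $j,j'\in\{n-1,n\}$. We conclude that
$$\eta\le C\varepsilon(1+|t|)^3.\tag{3.15}$$

For $\sigma$ we use the symmetric operator $h=-\frac in(\xi\partial+\frac12\xi')$, with the $\xi\in C_c^\infty(J)$ fixed above.

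The matrix $(\psi_l,\psi_j')$ is antisymmetric and equals $-\frac n2(\psi_l,W'\psi_j)$ for $l>j$. It is therefore banded, with entries $O(n)$ for $j<n$, and so $\|\Pi h\Pi\|\le C$. The second quantization of $h$ sends $\Omega$ to $\frac i2Y\Omega$, and so $\|\Pi^\perp h\Pi\|_2\le\frac12\langle Y^2\rangle^{1/2}\le C$.

Since $e^{-itV}he^{itV}=h+t\xi V'/n$, both bounds hold with $\Pi_t$ in place of $\Pi$ when $|t|\le n$. The same identity gives
$$t\langle\Gamma\rangle=\mathrm{Tr}\,(\Pi_t-\Pi)h=\mathrm{Tr}(\Pi_th\Pi^\perp)-\mathrm{Tr}(\Pi_t^\perp h\Pi).$$
Writing $h\Pi=\Pi h\Pi+\Pi^\perp h\Pi$ bounds the last trace by $C(\sigma+\sqrt\sigma)$. Exchanging $\Pi$ and $\Pi_t$ bounds the other trace in the same way. As $\langle\Gamma\rangle\to1$, we obtain
$$\sigma\ge c|t|-1\qquad(|t|\le n).\tag{3.16}$$

Let $|O|\le1$ depend on the eigenvalues in $B$, and put $\tilde O=O-\langle O\rangle$. By (2.2), (3.10) and (3.12),
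$$|\langle O\rangle_\delta-\langle O\rangle|\le C\int|\langle\tilde O\chi e^{itX}\rangle|\,dt+Ce^{-cn}.$$
We split the integral into three regions.

- If $|t|\le n$ and $\varepsilon(1+|t|)^3\le1$, we remove $\chi$ at a cost $Ce^{-cn}$. Then (2.5), (3.15) and (3.16) bound the integrand by $C\varepsilon(1+|t|)^3e^{-c|t|}$.
- If $|t|\le n$ and $\varepsilon(1+|t|)^3>1$, then (3.9) with $k=5$ bounds it by $C\varepsilon(1+|t|)^{-2}$.
- The region $|t|>n$ contributes at most $C_kn^{-k}$, by (3.9).

This completes the proof of Theorem 2(a).

### 3.4 Small windows

Fix a nonreal $z$ and let $g=\sum_i(z-\lambda_i)^{-1}$. For any number $N$ of eigenvalues with weight $e^{-nW}$, integration by parts gives the loop equation
$$\langle g^2\rangle_N=n\Big\langle\sum_i\frac{W'(\lambda_i)}{z-\lambda_i}\Big\rangle_N .$$
For $|N-n|\le1$, (2.4) gives $\langle g^2\rangle_N=\langle g\rangle_N^2+O(1)$.

Subtract the equations for $N=j+1$ and $N=j$, where $j=n-1$ or $n$. The two one-point densities differ by $\psi_j^2$. After dividing by $n$, we see that every limit point $\nu$ of the measures $\psi_j^2dx$ satisfies
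$$\big(W_\infty'(z)-2G_\infty(z)\big)\int\frac{d\nu(y)}{z-y}=A(z),\qquad A(z)=\int\frac{W_\infty'(z)-W_\infty'(y)}{z-y}\,d\nu(y).$$
Here $A$ is a real polynomial.

Suppose $\nu$ has an atom at $x_0$. Then the rational function $(z-x_0)^2A^2/R_\infty$ takes the positive value $\nu(\{x_0\})^2$ at $x_0$. So $R_\infty>0$ in a punctured real neighbourhood of $x_0$, and $x_0$ is outside the support of $\mu_\infty$. Thus $\nu$ has no atoms on the support, which proves Theorem 2(b).

From here to the end of the section, $V$, $E$ and $K$ are fixed. Off $S$ we have $\Phi'^2=R$, so $\Phi$ has only finitely many zeros there. By (3.3) and dominated convergence, $\nu$ is carried by $S$.

Suppose $\mu(I_n)\to0$, and pass to a subsequence along which the endpoints of $I_n$ converge in $[-\infty,\infty]$. The closed limit interval meets $S$ in at most two points, so $\varepsilon_n(I_n)\to0$. Moreover $I_n$ eventually avoids a fixed open interval $J$ with $\mu(J)>0$. Theorem 2(a) now gives the "if" part of Theorem 1.

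### 3.5 Macroscopic windows

Suppose $\mu(I_n)\not\to0$. Along a subsequence, $I_n$ contains a fixed open interval $I$ on which $\rho>0$. We construct a statistic supported in $I$ that detects the constraint.

Let $\zeta$ be the $(2d-2)$-th derivative of a nonzero, nonnegative function in $C_c^\infty(I)$. Set
$$\Xi(z)=\int\frac{\zeta(y)\,dy}{z-y},\qquad\xi(x)=\mathrm{p.v.}\!\int\frac{\zeta(y)\,dy}{x-y}.$$
Then $\xi$ is admissible, and $\Xi$ has exact order $z^{1-2d}$ at infinity.

On the real axis, approached from above, $\Xi=\xi-i\pi\zeta$. The function $W'-2G$ has imaginary part $2\pi\rho$ there, and its real part vanishes on $I$. The product therefore has imaginary part $2\pi\rho\xi$. It also vanishes at infinity, so
$$(W'-2G)\,\Xi=-2\int\frac{\xi(y)\,d\mu(y)}{z-y}.\tag{3.17}$$

The real part of (3.17) on the axis reads $f_\xi=-2\pi^2\rho\zeta$, which lies in $C_c^\infty(I)$. At infinity the left side of (3.17) has exact order $z^{-d}$. So $\int\xi y^l\,d\mu$ vanishes for $l<d-1$ but not for $l=d-1$. Hence $\gamma=\int\xi V'd\mu\ne0$.

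Put $T=T_{f_\xi}$ and pass to a further subsequence on which (3.11) holds. Using (3.9), (3.10) and (3.14), we find for every real $s$
$$\langle e^{isT}\rangle\to e^{-\kappa s^2/2},\qquad\langle e^{isT}\rangle_\phi\to\frac{\int\Psi(s,t)\,dt}{\int\Psi(0,t)\,dt}=e^{-\kappa s^2/2}\,\frac{m(-i\gamma s)}{m(0)} .$$
If $d_{I_n}(\mathcal P_\phi,\mathcal P)\to0$, the two limits agree. The entire function $m$ is then constant, which is impossible for a probability density. This completes the proof of Theorem 1. ∎

## 4 Universality and phase transitions

By Theorem 2, every limit law for the canonical eigenvalues in a window shrinking to a point of the support holds in both restricted trace ensembles.

Correlation functions transfer as well, in the weak sense. Suppose the canonical mean number of eigenvalues in the window is bounded. By Hadamard's inequality, all canonical moments of this number are bounded. By (3.13) the same is true under $\mathcal P_\phi$. Sums of a bounded test function over $k$-tuples of eigenvalues in the window are therefore uniformly integrable, and their averages have the same limits.

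Fix $V$ and $E$. We call $W$ *regular* if $\Phi>0$ off $S$, if $\rho>0$ inside each cut, and if $\rho$ vanishes like a square root at the endpoints. In that case the canonical ensemble has the sine kernel in the bulk, the Airy kernel at the edges and the Tracy–Widom law for the largest eigenvalue [6,15]. The same now holds for (1.2).

The asymptotics of [6] also show that $\psi_{n-1}^2+\psi_n^2$ is bounded on compact parts of the bulk, and is $O(|x-b|^{-1/2})$ near an edge $b$. So $d_B(\mathcal P_\phi,\mathcal P)=O(|B|+1/n)$ in the bulk, and it is $O(n^{-1/3})$ on an edge window of size $O(n^{-2/3})$.

On the macroscopic scale the effect of the constraint can be computed. Let $W$ be regular with $g+1$ cuts, and put $\Lambda_n=\mathbb Z^g-n(\mu(S_1),\dots,\mu(S_g))$. By [16,17], for real polynomials $f$,
$$\big\langle e^{i(\mathrm{Tr}f-n\int fd\mu)}\big\rangle=e^{-\Sigma(f,f)/2}\,\frac{\sum_{w\in\Lambda_n}e^{-w\cdot\tau w/2+i\,v(f)\cdot w}}{\sum_{w\in\Lambda_n}e^{-w\cdot\tau w/2}}+o(1).\tag{4.1}$$
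Here $\Sigma$ is a nonnegative symmetric form, $v$ is a linear map into $\mathbb R^g$, and $\tau$ is a positive definite matrix. We have $\Sigma(V,V)>0$, since the limit laws of $X$ have densities.

Replace $f$ by $f+tV$ and integrate over $t$, which (3.9) and (3.10) allow. The integral is Gaussian. It shows that (4.1) holds for $\langle\cdot\rangle_\phi$ with $\Sigma,v,\tau$ replaced by
$$\Sigma(f,f)-\frac{\Sigma(f,V)^2}{\Sigma(V,V)},\qquad v(f)-\frac{\Sigma(f,V)}{\Sigma(V,V)}\,v(V),\qquad\tau+\frac{v(V)\,v(V)^{T}}{\Sigma(V,V)} .\tag{4.2}$$
For one cut only the first correction is present. It is the rank-one term derived in [3] under an assumed $1/n^2$ expansion. With several cuts the constraint also changes the matrix $\tau$ of the theta function, unless $v(V)=0$.

We finish with the transition of the quartic potential $V=x^4/4-x^2$. The one-cut and two-cut solutions recalled in [1] turn (1.3) into
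$$E=-1+\frac1{4K}\quad(K\ge1),\qquad E=\frac{r(9r^2-20r+8)}{4(3r-2)},\quad K=\frac1{3r^2-2r}\quad(r\ge1).\tag{4.3}$$
The two cuts merge at $K=1$, $E=-3/4$, where $\rho=x^2\sqrt{4-x^2}/(2\pi)$. Both branches of (4.3) have slope $dE/dK=-1/4$ at this point. So for any real $\omega$ the sequence
$$E=-\tfrac34+\omega n^{-2/3},\qquad K=1-4\omega n^{-2/3}\tag{4.4}$$
satisfies (1.3) up to $O(n^{-4/3})$, and is matched.

The canonical limit is due to Bleher and Its [18], and we use it in the form given by Claeys and Kuijlaars [19]. Take the weight $e^{-NV}$ with $n^{2/3}(n/N-1)\to L_0$. Then the kernel, rescaled by $(c_0n)^{1/3}$ at the origin, converges locally uniformly to the Painlevé II kernel $K^{\rm crit}(\cdot,\cdot\,;s)$ of the Hastings–McLeod solution. The constants are $c_0=\pi\rho''(0)/8$ and $s=\pi L_0c_0^{-1/3}w_S(0)$, where $w_S$ is the arcsine density of $S=[-2,2]$.

In our case $c_0=1/4$, $w_S(0)=1/(2\pi)$ and $L_0=4\omega$. By Theorem 2, in both ensembles (1.2) with $E$ as in (4.4), the points $(n/4)^{1/3}\lambda_i$ converge to the determinantal process with kernel
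$$K^{\rm crit}(x,y;\,2^{5/3}\omega).$$
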